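\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\md}{\mathrm{mod}}

\begin{document}

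\title{Special coisotropic A-branes exist on the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coisotropic A-brane on a Calabi-Yau manifold is special, or BPS, if it solves the stability equation of Kapustin-Li. On threefolds, non-Lagrangian solutions were believed to require $b_5 \neq 0$, whereas Font-Ib\'a\~nez-Marchesano predicted that they also occur for holonomy $SU(3)$. We prove that they exist on an open set of smooth quintics with their Ricci-flat metrics. We also construct special A-branes of dimension $n+2k$ on compact manifolds with holonomy $SU(n)$ whenever $n \geq 3k$. Our method is to invert brane reduction.\par
Along the way, we construct coisotropic fibrations on the generic regions of intermediate complex structure limits, which answers a question of Li-Tosatti.
\end{abstract}

\maketitle

\section{Introduction}
In 2001, Kapustin-Orlov \cite{KO} found that the A-model has branes which are not Lagrangian. Such a \emph{coisotropic A-brane} $\mathcal{B} = (C, E, \nabla)$ on $(X, \omega)$ consists of a coisotropic submanifold and a Hermitian line bundle over it, whose real curvature $F$ makes $F + \ii\,\omega|_C$ a transverse holomorphic symplectic form. These objects have since entered generalized complex geometry \cite{Gua}, quantization \cite{GW} and string phenomenology \cite{FIM}. The following conventions are in force in the whole paper.

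\begin{assumption}
A Calabi-Yau manifold $(X, \omega, \Upsilon)$ is a complex $n$-fold with a Ricci-flat K\"ahler form $\omega$ and a holomorphic volume form $\Upsilon$. A-branes have rank $1$, and their supports are closed, connected and embedded.
\end{assumption}

The support of an A-brane has dimension $n + 2k$ for some $k \geq 0$. Kapustin-Li \cite{KL} showed that the condition for $\mathcal{B}$ to be supersymmetric is
\begin{equation}
\label{eq:KL}
\IM \big( e^{-\ii\vartheta}\, \Upsilon|_C \wedge F^k \big) = 0 \quad \text{for a constant } \vartheta \in \R.
\end{equation}
Solutions are known as \emph{stable} or \emph{BPS} branes. We call them \emph{special}, because for $k = 0$ they are the special Lagrangians. This paper is about the following problem:
\begin{center}
\emph{Can a compact manifold with holonomy $SU(3)$ carry a non-Lagrangian special A-brane?}
\end{center}
The support of such a brane is a hypersurface which is trivial in real homology. Kapustin-Li \cite[end of Section 3]{KL} asserted that solutions are possible only if $b_5(X) \neq 0$, which would give a negative answer. Font-Ib\'a\~nez-Marchesano \cite[Section 2]{FIM} objected that the $3$-cycle dual to $F$, the \emph{charge} of $\mathcal{B}$, can be non-trivial in $X$ even if $C$ is trivial. They argued that special A-branes should therefore exist on threefolds with holonomy $SU(3)$, and they gave examples on the flat singular orbifold $T^6/(\Z_2 \times \Z_2)$. To our knowledge, no example has been found on a smooth compact manifold with holonomy $SU(n)$ for any $n \geq 3$.\par
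We answer the question affirmatively, already for the quintic. Let $H$ be the hyperplane class.

\begin{theorem}[$=$ Theorem \ref{thm:quintic}]
\label{thm:A}
Let $\kappa > \frac{1}{2}$ and $\ell \in \mathbb{N}$. There is a non-empty open set of smooth quintic threefolds $X$ with the following property. For the Ricci-flat K\"ahler form in $2\pi\kappa H$, $X$ carries at least $\ell$ special A-branes whose supports are diffeomorphic to $\#_{21}(S^2 \times S^3)$. Their charges are pairwise distinct up to sign, and span a subgroup of rank $21$ in $H_3(X; \Z)$.
\end{theorem}

Here openness refers to the classical topology. If \eqref{eq:KL} is dropped, it follows that every smooth quintic carries $5$-dimensional A-branes, and that their charges span $H_3(X; \Q)$ (Corollary \ref{cor:span}).\par
Our starting point is the \emph{brane reduction} of Leung-Xie-Yau \cite{LXY}: a transverse holomorphic symplectic form descends along the Marsden-Weinstein-Meyer quotient by a compact group. We use it in the opposite direction. A quintic has no continuous symmetries. However, when it is close to the union of a quartic and a hyperplane, we find a Hamiltonian circle action on a large open subset, with K3 surfaces as reduced spaces. An integral class on the K3 surface singles out one level of the moment map, and at that level the reduction of \eqref{eq:KL} is a complex Monge-Amp\`ere equation. Its solution lifts to an approximately special brane. We correct the lift by solving a scalar elliptic equation, with estimates that are uniform as the circles collapse.

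\subsection{Special A-branes in higher dimensions}
\quad\par
Replacing the circle by a torus gives examples in every dimension.

\begin{theorem}[$=$ Theorems \ref{thm:hyper} and \ref{thm:rank}]
\label{thm:B}
\quad
\begin{enumerate}
\item Let $n \geq 3$. For every sufficiently large $\kappa$, there is a non-empty open set of smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$ which carry a special A-brane of dimension $n+2$ for the Ricci-flat K\"ahler form in $2\pi\kappa H$.
\item Let $k \geq 1$ and $n \geq 3k$. There is a simply connected projective Calabi-Yau manifold with holonomy $SU(n)$ which carries a special A-brane of dimension $n + 2k$.
\end{enumerate}
\end{theorem}

For holonomy $SU(n)$ with $n \geq 3$, the value $2k = n$ is impossible (Remark \ref{rem:filling}). We do not treat the range $2k < n < 3k$.

\subsection{Coisotropic fibrations as moment maps}
\quad\par
Theorems \ref{thm:A} and \ref{thm:B}(1) use the description of degenerating Ricci-flat metrics by Li \cite{Li2} and Li-Tosatti \cite{LT}. For degenerations into two components it goes back to Sun-Zhang \cite{SZ}. Theorem \ref{thm:B}(2) is independent of these works. Li-Tosatti \cite[Remark 1.4]{LT} left open the construction of coisotropic fibrations on the generic regions of their degenerations, as an analogue of SYZ fibrations. Our moment maps provide them in the full generality of \cite{LT}.

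\begin{theorem}[$=$ Theorem \ref{thm:fibration}]
Near an intermediate complex structure limit as in \cite{LT}, each piece of the generic region lies in an open set with a free torus action which is Hamiltonian for the Ricci-flat K\"ahler form. The moment map is a fibre bundle with compact coisotropic fibres. After a fixed change of coordinates on the base, it is asymptotic to the logarithm map.
\end{theorem}

Let us comment on other related work. Branes which are neither Lagrangian nor space-filling have been studied on non-compact toric threefolds \cite{Sau}, and with supports that are products with a circle or mapping tori \cite{KZ, LYY}. Fibrations of degenerations for K\"ahler forms that are not Ricci-flat are constructed in \cite{FP}. Our perturbation argument is modelled on McLean's deformation theory \cite{McL} and on the construction of collapsing special Lagrangian tori in \cite{Li1}. All our statements concern the classical equation \eqref{eq:KL}, and we make no claim about instanton corrections.\par
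Here is the plan. Section \ref{sec:special} introduces special A-branes and solves the reduced equation on K3 surfaces. Section \ref{sec:necks} contains the perturbation theorem. In Section \ref{sec:torus}, we construct the Hamiltonian torus actions. Sections \ref{sec:quintic} and \ref{sec:rank} complete the proofs of Theorems \ref{thm:A} and \ref{thm:B}. The linear algebra behind ellipticity is in Appendix \ref{app}.

\section{Special coisotropic A-branes}
\label{sec:special}
We fix the definitions in Subsection \ref{sub:def} and explain in Subsection \ref{sub:invert} how a brane is recovered from its reduction. Subsection \ref{sub:K3} provides the reduced solutions.

\subsection{The Kapustin-Li equation}
\label{sub:def}
\quad\par
For a Hermitian line bundle $E$ with unitary connection $\nabla$, write $F = \ii F^\nabla$. Thus $[F] = 2\pi c_1(E)$. A complex form has \emph{constant phase} if it is a constant multiple of a real form.

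\begin{definition}[\cite{KL, KO}]
An \emph{A-brane} on $(X, \omega, \Upsilon)$ is a triple $\mathcal{B} = (C, E, \nabla)$, where $C$ is a coisotropic submanifold and $(E, \nabla)$ is a Hermitian line bundle over $C$, such that
\begin{enumerate}
\item $F$ and $\omega|_C$ have the same kernel $\mathcal{F}$; and
\item $(\omega^{-1}F)^2 = -1$ on $TC/\mathcal{F}$.
\end{enumerate}
Then $TC/\mathcal{F}$ has rank $4k$ and $\dim C = n + 2k$ for some $k$. The A-brane is \emph{special} if $\Upsilon|_C \wedge F^k$ has constant phase.
\end{definition}

The top form $\Upsilon|_C \wedge F^k$ vanishes nowhere \cite[Section 4]{KL}. If $C$ is orientable, the \emph{charge} of $\mathcal{B}$ is the image of $c_1(E)^k \cap [C]$ in $H_n(X; \Z)$, defined up to sign. The charge of a special A-brane pairs non-trivially with $\Upsilon$, so it is never zero.

\subsection{Inverting brane reduction}
\label{sub:invert}
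\quad\par
On the reduced space we impose no integrality condition.

\begin{definition}
Let $(Y, \omega_Y, \Upsilon_Y)$ be a compact connected Calabi-Yau manifold of complex dimension $2k$. A \emph{special form} on $Y$ is a closed real $2$-form $F_Y$ such that $(\omega_Y^{-1}F_Y)^2 = -1$ and $\Upsilon_Y \wedge F_Y^k$ has constant phase.
\end{definition}

Let $\T = \R^m/2\pi\Z^m$ and let $q: P \to Y$ be a principal $\T$-bundle.

\begin{lemma}
\label{lem:lift}
Let $F_Y$ be a special form such that $q^*[F_Y] = 2\pi c_1(E)$ in $H^2(P; \R)$ for a Hermitian line bundle $E$. Let $(X, \omega, \Upsilon)$ have complex dimension $2k + m$. Suppose that $b: P \to X$ is an embedding and $a: P \to Y$ is a submersion homotopic to $q$, such that
\begin{equation}
\label{eq:system}
b^*\omega = a^*\omega_Y \quad \text{and} \quad b^*\Upsilon \wedge a^*F_Y^k \text{ has constant phase}.
\end{equation}
Then $b(P)$ is the support of a special A-brane with line bundle $E$ and $F = a^*F_Y$.
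\end{lemma}
\begin{proof}
The kernel of $b^*\omega$ is $\ker da$. Its rank $m$ is the codimension of $b(P)$, so $b(P)$ is coisotropic. Since $[a^*F_Y] = 2\pi c_1(E)$, some unitary connection on $E$ has $F = a^*F_Y$. This form also has kernel $\ker da$, and $da$ identifies $\omega^{-1}F$ with $\omega_Y^{-1}F_Y$.
\end{proof}

\begin{remark}
Suppose that $b(P)$ is a level set of the moment map of a free Hamiltonian $\T$-action and that $a = q$. Then $(Y, F_Y + \ii\,\omega_Y)$ is the brane reduction of $(b(P), F + \ii\,\omega)$ in the sense of \cite[Theorem 4.2]{LXY}. The pair $(E, \nabla)$ need not descend, since its moment section may be a non-zero constant. This is why only $q^*[F_Y]$ has to be integral.
\end{remark}

\subsection{Special forms on K3 surfaces}
\label{sub:K3}
\quad\par
We refer to \cite{Huy} for the standard facts on K3 surfaces. Let $Y$ be a K3 surface with an ample class $h$, and let $\omega_h$ be the Ricci-flat K\"ahler form in $2\pi h$. For $v \in H^2(Y; \Z)$, put $v^\perp = v - \frac{v \cdot h}{h^2}h$. We say that $v$ is \emph{positive} if $(v^\perp)^2 > 0$, and in that case we define its \emph{level} by
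\begin{equation*}
\lambda(v) = \sqrt{(v^\perp)^2/h^2}.
\end{equation*}

\begin{definition}
The pair $(Y, h)$ is \emph{generic} if, for any two linearly independent classes $\delta, \delta' \in H^2(Y; \Q)$ orthogonal to $h$, the periods $\delta \cdot [\Upsilon_Y]$ and $\delta' \cdot [\Upsilon_Y]$ are linearly independent over $\R$.
\end{definition}

The ratio of two such periods is a meromorphic function on the polarized period domain which is nowhere locally constant. So each pair $(\delta, \delta')$ excludes a closed nowhere dense set. By the local Torelli theorem and Baire's theorem, generic surfaces are dense among smooth quartics, and also among double planes branched along smooth sextics.

\begin{proposition}
\label{prop:K3}
If $(Y, h)$ is generic and $v$ is positive, then the class $2\pi v^\perp$ contains a special form on $(Y, \lambda(v)\omega_h, \Upsilon_Y)$.
\end{proposition}

The proof is a hyperK\"ahler rotation followed by Yau's theorem. A similar reduction to Yau's theorem is used for the deformed Hermitian-Yang-Mills equation on surfaces in \cite{JY}.

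\begin{proof}
Put $\omega_1 = \lambda(v)\omega_h$ and $\mathfrak{f} = 2\pi v^\perp$, so that $\mathfrak{f} \cdot [\omega_1] = 0$ and $\mathfrak{f}^2 = [\omega_1]^2$. By genericity, $\mathfrak{f} \cdot [\Upsilon_Y] \neq 0$. Rescale $\Upsilon_Y = \omega_2 + \ii\,\omega_3$ so that $(\omega_1, \omega_2, \omega_3)$ is a hyperK\"ahler triple and $\mathfrak{f} \cdot [\Upsilon_Y] > 0$. Let $J$ be the complex structure with K\"ahler form $\omega_2$ and holomorphic $2$-form $\omega_3 + \ii\,\omega_1$. Then $\mathfrak{f}$ is a $(1,1)$-class in the positive cone of $(Y, J)$.\par
A smooth rational curve in $(Y, J)$ would have a class $\delta$ with $\delta^2 = -2$, $\delta \cdot h = 0$ and $\delta \cdot [\Upsilon_Y] \in \R$. Since $(v^\perp)^2 > 0$, the classes $\delta$ and $v^\perp$ are independent, and this contradicts genericity. Hence the positive cone of $(Y, J)$ is its K\"ahler cone \cite[Chapter 8, Theorem 5.2]{Huy}. By \cite{Yau}, $\mathfrak{f}$ contains a $J$-K\"ahler form $F_Y$ with $F_Y^2 = \omega_1^2$.\par
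For reasons of type, $F_Y \wedge \omega_1 = F_Y \wedge \omega_3 = 0$. Thus the non-zero forms $F_Y \pm \ii\,\omega_1$ have square zero, so each has a $2$-dimensional kernel. This means that $(\omega_1^{-1}F_Y)^2 = -1$. Finally, $\Upsilon_Y \wedge F_Y = \omega_2 \wedge F_Y$ is real.
\end{proof}

\begin{example}
\label{ex:lattice}
Let $h$ be primitive with $h^2 = 2d$. We can write $H^2(Y; \Z)$ as the orthogonal sum of two hyperbolic planes, with standard bases $e_1, f_1$ and $e_2, f_2$, and an even unimodular lattice $W$ of rank $18$, in such a way that $h = e_1 + df_1$. For $l \geq 1$, the class $e_2 + lf_2$ has level $\sqrt{l/d}$.\par
Now let $d = 2$. For $w \in W$, the classes
\begin{equation*}
v_w = e_1 + e_2 + \big(1 - \tfrac{1}{2}w^2\big)f_2 + w \quad \text{and} \quad v'_w = e_1 + \big(1 - \tfrac{1}{2}w^2\big)e_2 + f_2 + w
\end{equation*}
have square $2$ and degree $2$, hence level $\frac{1}{2}$. The $v_w$ are pairwise distinct modulo $\Q h$ and sign. We have $v_w - v_{-w} = 2w$ and $v_w + v_{-w} - 2v_0 = -w^2f_2$, and similarly for $v'_w$. So the rational span of these classes contains $W$, $f_2$, $e_2$ and $e_1$. In particular, they span $H^2(Y; \Q)/\Q h$.
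\end{example}

\section{Special A-branes on collapsing necks}
\label{sec:necks}
In this section, we solve \eqref{eq:system} on Calabi-Yau manifolds which look like $Y \times \C^m$ after a small torus is unwrapped. The result is stated in Subsection \ref{sub:necks}. In Subsection \ref{sub:generating}, we solve the first condition of \eqref{eq:system} by means of generating functions. The second condition is solved in Subsection \ref{sub:phase}.

\subsection{Necks and unwrapped charts}
\label{sub:necks}
\quad\par
Fix a principal $\T$-bundle $q: P \to Y$ over a closed connected manifold, with a connection $\theta = (\theta_1, \dots, \theta_m)$. We often omit $q^*$ from the notation. Fix a sequence $\epsilon_j \in (0, 1]$ and assume that
\begin{center}
either $\epsilon_j \to 0$, \quad or $\epsilon_j = 1$ for all $j$ and $(P, \theta)$ is trivial.
\end{center}
Cover $Y$ by finitely many coordinate balls $U$ with coordinates $\zeta$, each relatively compact in a larger ball over which $P$ is trivialized. Write $\theta = d\phi + A_U$, with $A_U = 0$ in the trivial case, and put
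\begin{equation*}
y = \epsilon_j\phi, \qquad \eta = \epsilon_j\theta = dy + \epsilon_jA_U.
\end{equation*}
We call the covering maps $U \times \R^m_y \to P|_U$ \emph{unwrapped charts}. Their transition maps translate $y$ by $\epsilon_j$ times a fixed function of $\zeta$. Together with the obvious additional coordinates, they give charts on spaces such as $P \times \R^m$.\par
A sequence of tensors is $O(1)$ (resp. $o(1)$) if, for every $l$, the $C^l$-norms of its coefficients in the unwrapped charts are bounded (resp. tend to $0$). We use the same notation for lifts of maps to these charts. H\"older norms on $P$ are also taken in these charts. Slightly enlarging the balls $U$ changes all these norms by factors that are bounded independently of $j$.

\begin{definition}
\label{def:neck}
Let $(Y, \omega_Y, \Upsilon_Y)$ be Calabi-Yau and let $B \subset \R^m$ be a ball centred at $0$, with coordinate $r$. A sequence of Calabi-Yau structures $(\omega_j, \Upsilon_j)$ on $P \times B$ is a \emph{sequence of necks over} $(Y, \omega_Y, \Upsilon_Y)$ if
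\begin{enumerate}
\item $\omega_j = \omega_Y + d(r \cdot \eta) + d\beta_j$ for some $1$-forms $\beta_j = o(1)$; and
\item $\Upsilon_j = dw_1 \wedge \dots \wedge dw_m \wedge \Upsilon_Y + o(1)$, where $w = Qr + \ii\,y$ for a fixed positive definite symmetric matrix $Q$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:neck}
Let $(\omega_j, \Upsilon_j)$ be a sequence of necks over $(Y, \omega_Y, \Upsilon_Y)$, and let $F_Y$ be a special form on $Y$. For all large $j$, there are an embedding $b: P \to P \times B$ homotopic to $(\id, 0)$ and a submersion $a: P \to Y$ homotopic to $q$ which solve \eqref{eq:system} for $(\omega_j, \Upsilon_j)$.
\end{theorem}

\begin{remark}
\label{rem:primitive}
The first condition in Definition \ref{def:neck} asks for a small primitive, which is more than a small exact error. If $d\theta \neq 0$, moving a distance $\epsilon_j^{-1/2}$ in the $r$-direction changes the model form by the exact form $\epsilon_j^{1/2}d\theta_i = o(1)$, but it can change the reduced K\"ahler class. Thus a neck has to be centred at the correct level of the moment map.
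\end{remark}

We record two standard constructions in the form in which we need them.

\begin{lemma}
\label{lem:Moser}
\quad
\begin{enumerate}
\item Let $\omega_j$ be symplectic forms on a space with unwrapped charts such that $\omega_j$ and $\omega_j^{-1}$ are $O(1)$, and let $\beta_j = o(1)$ be $1$-forms. Remove a collar of fixed width from the boundary. For large $j$, there are open embeddings $\Psi_j = \id + o(1)$ of the remaining set, isotopic to the inclusion, with $\Psi_j^*(\omega_j + d\beta_j) = \omega_j$.
\item Let $Z$ be a fixed closed manifold. Exact $2$-forms on $Z \times B$ which tend to $0$ in every $C^l$-norm have primitives with the same property.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the vector fields $V_\tau$ defined by $\iota_{V_\tau}(\omega_j + \tau\,d\beta_j) = -\beta_j$ are $o(1)$, uniformly in $\tau \in [0,1]$. Let $\Psi_j$ be their time-one flow. For (2), the radial homotopy operator of $B$ reduces the claim to exact forms on $Z$. There we take the coexact primitives for a fixed metric.
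\end{proof}

\subsection{Generating functions}
\label{sub:generating}
\quad\par
Let $\Lambda_Y$ and $\Lambda$ be the tautological $1$-forms on $T^*Y$ and $T^*P$. Apply Weinstein's neighbourhood theorem to the diagonal of $Y \times Y$. It gives a small closed disc bundle $V_Y \subset T^*Y$ and smooth maps $a_Y, b_Y: V_Y \to Y$, equal to the identity on the zero section, such that
\begin{equation}
\label{eq:Weinstein}
b_Y^*\omega_Y - a_Y^*\omega_Y = d\Lambda_Y.
\end{equation}
Write a covector at $p \in P$ as $q^*\xi + r \cdot \eta$. This identifies $T^*P$ with $(P \times_Y T^*Y) \times \R^m$, and then $\Lambda = \Lambda_Y + r \cdot \eta$. Let $V = (P \times_Y V_Y) \times B$.

\begin{lemma}
\label{lem:generating}
After shrinking $V$ independently of $j$, for large $j$ there are maps $a_j: V \to Y$ and $b_j: V \to P \times B$ such that
\begin{equation*}
b_j^*\omega_j - a_j^*\omega_Y = d\Lambda.
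\end{equation*}
In unwrapped charts, $a_j = a_Y(\xi) + o(1)$ and $b_j = (b_Y(\xi), y, r) + o(1)$. On the zero section, they are homotopic to $q$ and $(\id, 0)$ respectively.
\end{lemma}
\begin{proof}
Let $b_P(p, \xi)$ be the parallel transport of $p$ along the path $\tau \mapsto b_Y(\tau\xi)$, $0 \leq \tau \leq 1$. The map $b_P$ is $\T$-equivariant and does not depend on $j$. Hence $b_P^*\theta - \theta$ is a fixed form $\chi$ on $V_Y$, which vanishes in the trivial case. Put $\hat{a}(p, \xi, r) = a_Y(\xi)$ and $\hat{b}(p, \xi, r) = (b_P(p, \xi), r)$. These maps have the required form in unwrapped charts. By \eqref{eq:Weinstein},
\begin{equation*}
\hat{b}^*\omega_j - \hat{a}^*\omega_Y = d\Lambda + d\big(\epsilon_j\, r \cdot \chi + \hat{b}^*\beta_j\big).
\end{equation*}
The $1$-form in brackets is $o(1)$, and $d\Lambda = d\Lambda_Y + \sum dr_i \wedge dy_i + o(1)$. Let $\Psi_j$ be given by Lemma \ref{lem:Moser}(1), and put $a_j = \hat{a} \circ \Psi_j$ and $b_j = \hat{b} \circ \Psi_j$.
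\end{proof}

For a function $f$ on $P$ with small $C^2$-norm, regard $df$ as a map $P \to V$ and define
\begin{equation*}
a_{j,f} = a_j \circ df, \qquad b_{j,f} = b_j \circ df.
\end{equation*}
Since $d\Lambda$ vanishes on the graph of $df$, for every such $f$ we have
\begin{equation}
\label{eq:first}
b_{j,f}^*\omega_j = a_{j,f}^*\omega_Y.
\end{equation}

\subsection{The phase equation}
\label{sub:phase}
\quad\par
Multiply $\Upsilon_Y$ and all $\Upsilon_j$ by the same constant, so that $\vol := \Upsilon_Y \wedge F_Y^k$ is real. It is a volume form by Proposition \ref{prop:linear}. Using the principal branch of the logarithm, define
\begin{equation*}
\Theta_j(f) = \IM \log \frac{b_{j,f}^*\Upsilon_j \wedge a_{j,f}^*F_Y^k}{(\ii)^m\, \eta_1 \wedge \dots \wedge \eta_m \wedge \vol}.
\end{equation*}
In an unwrapped chart, $df$ has components $r = \partial_yf$ and $\xi = d_Yf - \epsilon_jA_U \cdot \partial_yf$. Therefore
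\begin{equation*}
\Theta_j(f) = R_j(\zeta, y, \partial f, \partial^2f),
\end{equation*}
where, for large $j$, $R_j$ is a smooth function on the set where $|\partial f|$ and $|\partial^2f|$ are below a fixed constant. By Definition \ref{def:neck} and Lemma \ref{lem:generating}, $R_j$ converges uniformly with all derivatives to a function $R_\infty$. The operator $\Theta_\infty$ defined by $R_\infty$ is given by the same formula on $Y \times \R^m$, with
\begin{equation*}
a_{\infty,f} = a_Y(d_Yf), \quad b_{\infty,f} = (b_Y(d_Yf), y, \partial_yf), \quad \Upsilon_\infty = dw_1 \wedge \dots \wedge dw_m \wedge \Upsilon_Y, \quad \eta = dy.
\end{equation*}
In particular $\Theta_\infty(0) = 0$, so $\Theta_j(0) = o(1)$.

\begin{lemma}
\label{lem:elliptic}
The linearization of $\Theta_\infty$ at $0$ is $-\mathcal{L}$, where
\begin{equation*}
\mathcal{L}f = \sum_{i,l} Q_{il}\,\partial_{y_i}\partial_{y_l}f + \operatorname{div}_{\vol}(G\,d_Yf)
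\end{equation*}
for a bundle map $G: T^*Y \to TY$ with $\xi(G\xi) > 0$ for all $\xi \neq 0$. In particular, $\mathcal{L}$ is elliptic and has no term of order zero.
\end{lemma}
\begin{proof}
Let $\dot{a}$ and $\dot{b}$ be the derivatives of $a_{\infty,\tau f}$ and $b_{\infty,\tau f}$ at $\tau = 0$. Evaluate \eqref{eq:Weinstein} along the zero section on one vertical and one horizontal vector. This gives
\begin{equation*}
\dot{b} - \dot{a} = v_f + \partial_yf \cdot \partial_r, \quad \text{where } \iota_{v_f}\omega_Y = d_Yf.
\end{equation*}
By Cartan's formula, the first variation of $b_{\infty,f}^*\Upsilon_\infty \wedge a_{\infty,f}^*F_Y^k$ is the restriction to $\{r = 0\}$ of
\begin{equation*}
d\,\iota_{\dot{a}}\big(\Upsilon_\infty \wedge F_Y^k\big) + d\big(\iota_{\dot{b} - \dot{a}}\Upsilon_\infty \wedge F_Y^k\big).
\end{equation*}
Divide it by $(\ii)^m\,dy_1 \wedge \dots \wedge dy_m \wedge \vol$. The first term becomes the divergence of the real vector field $\dot{a}$, so it does not contribute to the imaginary part. The second term becomes
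\begin{equation*}
-\ii \sum_{i,l} Q_{il}\,\partial_{y_i}\partial_{y_l}f + \operatorname{div}_{\vol}W(v_f),
\end{equation*}
where $W: TY \to TY \otimes \C$ is defined by $\iota_v\Upsilon_Y \wedge F_Y^k = \iota_{W(v)}\vol$. Put $G(\iota_v\omega_Y) = -\IM W(v)$. The positivity of $G$ is Proposition \ref{prop:linear}.
\end{proof}

Fix $p_0 \in P$ and let $\mathcal{X}_j = \{ f \in C^{2,1/2}(P) : f(p_0) = 0 \} \times \R$. Let $L_j$ be the linearization of $\Theta_j$ at $0$.

\begin{lemma}
\label{lem:inverse}
For large $j$, the map $\mathcal{X}_j \to C^{0,1/2}(P)$ given by $(f, c) \mapsto L_jf - c$ is invertible, and the norm of its inverse is bounded independently of $j$.
\end{lemma}
\begin{proof}
The coefficients of $L_j$ converge to those of $-\mathcal{L}$. So $L_j$ is a real scalar elliptic operator of second order, and has index $0$. The map in the statement then also has index $0$. The interior Schauder estimates in the unwrapped charts give
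\begin{equation*}
\|f\|_{C^{2,1/2}} \leq K\big(\|L_jf\|_{C^{0,1/2}} + \|f\|_{C^0}\big)
\end{equation*}
with $K$ independent of $j$. Hence, if the lemma fails, then along a subsequence there are $(f_j, c_j) \in \mathcal{X}_j$ with $\|f_j\|_{C^0} + |c_j| = 1$ and $\|L_jf_j - c_j\|_{C^{0,1/2}} \to 0$.\par
The $f_j$ are bounded in $C^{2,1/2}$ and have period $2\pi\epsilon_j$ in each $y_i$. After passing to a subsequence, $c_j \to c$, and the $f_j$ converge uniformly with two derivatives in each unwrapped chart. The transition maps in $y$ tend to the identity, so the limits glue to a function $f$ on $Y \times \R^m$ with $\mathcal{L}f = -c$. It is constant or periodic in $y$, so it attains its maximum and its minimum. Evaluating $\mathcal{L}f$ at these two points shows that $c = 0$. By the strong maximum principle, $f$ is constant, and $f_j(p_0) = 0$ forces $f = 0$. This contradicts $\|f\|_{C^0} + |c| = 1$.
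\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Consider the map $(f, c) \mapsto \Theta_j(f) - c$ from a ball of fixed radius in $\mathcal{X}_j$ to $C^{0,1/2}(P)$. Its value at $0$ tends to $0$. Its derivative is Lipschitz uniformly in $j$, since the $R_j$ are bounded with all derivatives. By Lemma \ref{lem:inverse} and the contraction principle, for large $j$ it has a zero $(f_j, c_j)$ with $\|f_j\|_{C^{2,1/2}} \to 0$. The equation $R_j = c_j$ is elliptic at $f_j$, so $f_j$ is smooth \cite[Lemma 17.16]{GT}.\par
Put $a = a_{j,f_j}$ and $b = b_{j,f_j}$. They solve \eqref{eq:system}, by \eqref{eq:first} and $\Theta_j(f_j) = c_j$. Scaling $f_j$ to $0$ shows that they lie in the stated homotopy classes. In unwrapped charts they are $C^1$-close to $q$ and $(\id, 0)$. Thus $a$ is a submersion, and the first component of $b$ is a local diffeomorphism of the closed connected oriented manifold $P$. This component has degree one, so it is a diffeomorphism. Therefore $b$ is an embedding.
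\end{proof}

\section{Hamiltonian torus actions on degenerating Calabi-Yau manifolds}
\label{sec:torus}
We now look for necks inside compact Calabi-Yau manifolds. Subsection \ref{sub:generic} recalls the metric results that we use. In Subsection \ref{sub:moment}, we construct the torus actions and their moment maps. In Subsection \ref{sub:level}, we cut out a neck at a prescribed level.

\subsection{The generic region of an intermediate complex structure limit}
\label{sub:generic}
\quad\par
Let $M$ be a Fano manifold of dimension $n+1$ with $-K_M = (d_0 + \dots + d_m)L$, where $L$ is ample, the $d_i$ are positive integers and $0 < m < n$. Let $s_i \in H^0(M, d_iL)$ and $s_\infty \in H^0(M, -K_M)$ define smooth divisors, all of whose intersections are transverse. For small $t \neq 0$,
\begin{equation*}
X_t = \{ s_0 \cdots s_m + ts_\infty = 0 \} \quad \text{and} \quad Y = \{ s_0 = \dots = s_m = 0 \}
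\end{equation*}
are smooth and connected, with trivial canonical bundles. Put $h = c_1(L|_Y)$. Let $\omega_t$ and $\omega_h$ be the Ricci-flat K\"ahler forms in $2\pi c_1(L)$ on $X_t$ and $Y$ respectively. Fix a Hermitian metric on $L$ whose curvature is a K\"ahler form $\omega_M$ with $\omega_M|_Y = \omega_h$. Define
\begin{equation*}
T = \big|\log|t|\big|, \qquad x_i = -T^{-1}\log|s_i| \quad (1 \leq i \leq m).
\end{equation*}
Let $\Delta = \{ x \in \R^m : x_i > 0, \ \sum x_i < 1 \}$. For an open set $O \Subset \Delta$, let $X_t(O) \subset X_t$ be the set on which $x \in O$. We state the following result with the constants adapted to the class $2\pi c_1(L)$.

\begin{theorem}[{\cite{Li2}, \cite[Theorem 1.1 and Section 2]{LT}}]
\label{thm:LT}
There are a convex function $u$ on $\Delta$ and a non-empty open set $\Delta_0 \subset \Delta$, depending only on $n, d_0, \dots, d_m$, with the following properties. On $\Delta_0$, the function $u$ is smooth and satisfies
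\begin{equation*}
D^2u > 0 \quad \text{and} \quad z := 1 + \textstyle\sum_{i=1}^m d_i\,\partial_iu > 0.
\end{equation*}
Put $\omega_t^{\mathrm{ans}} = \omega_M + 2T\ii\,\partial\overline{\partial}\,u(x)$. Then for every $O \Subset \Delta_0$,
\begin{equation*}
\|\omega_t - \omega_t^{\mathrm{ans}}\|_{C^0(X_t(O),\, \omega_t^{\mathrm{ans}})} \to 0 \quad \text{as } t \to 0.
\end{equation*}
\end{theorem}

The \emph{generic region} is the union of $X_t(O)$ and the analogous pieces in which another $s_i$ plays the role of $s_0$. It can be made to carry an arbitrarily large proportion of the volume. The function $u$ solves an optimal transport problem. For $m = 1$, this problem is solved by integrating $z^{n-1}u'' = (d_0 + d_1)/(nd_0d_1)$ from $z = 0$ to $z = 1$, which gives
\begin{equation}
\label{eq:m=1}
\Delta_0 = \Big(0, \frac{d_0}{d_0 + d_1}\Big), \qquad z^n = \frac{d_0 + d_1}{d_0}\,x, \qquad z(\Delta_0) = (0, 1).
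\end{equation}
This is the Calabi ansatz that appears in \cite{SZ}. The main result of this section is the following.

\begin{theorem}
\label{thm:fibration}
Let $O \Subset \Delta_0$. For small $t$, an open neighbourhood of $X_t(O)$ in $(X_t, \omega_t)$ carries a free Hamiltonian $\T$-action. Its moment map $\mu_t$ is a trivial fibre bundle over an open subset of $\R^m$, and the fibres are coisotropic $\T$-bundles over $Y$. As $t \to 0$,
\begin{equation*}
|\mu_t - \nabla u(x)| + T^{1/2}\,\big|d\big(\mu_t - \nabla u(x)\big)\big|_{\omega_t} \to 0 \quad \text{uniformly}.
\end{equation*}
\end{theorem}

The factor $T^{1/2}$ is the natural one, since $|dx|_{\omega_t}$ is of order $T^{-1/2}$.

\subsection{Construction of the moment map}
\label{sub:moment}
\quad\par
Let $P \to Y$ be the fibre product of the unit circle bundles of $L^{d_1}|_Y, \dots, L^{d_m}|_Y$. Let $\theta$ be the Chern connection, so that $d\theta_i = -d_i\,\omega_h$. Denote the fibre coordinates of $\bigoplus_{i \geq 1} L^{d_i}|_Y$ again by $s_i$. The functions $x_i$ identify the set $\{ s_1 \cdots s_m \neq 0 \}$ in this bundle with $P \times \R^m$, and we call it the \emph{model}.\par
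Put $\epsilon = T^{-1/2}$ and $\rho = -x/\epsilon$. We use the unwrapped charts $(\zeta, y, \rho)$, and $o(1)$ now refers to $t \to 0$. In a local holomorphic trivialization of $L$, we have $\epsilon\log s_i = \rho_i + \ii\,y_i + o(1)$. Moreover, $\epsilon\,\partial\log|s_i|^2 = d\rho_i + \ii\,\eta_i$. Hence the counterparts of $\omega_t^{\mathrm{ans}}$ and of the holomorphic volume form on the model are
\begin{align*}
\omega^{\md} &= \omega_h - d(\nabla u \cdot \theta) = z\,\omega_h + \textstyle\sum_{i,l} \partial_i\partial_lu\; d\rho_i \wedge \eta_l,\\
\Upsilon^{\md} &= (d\rho_1 + \ii\,\eta_1) \wedge \dots \wedge (d\rho_m + \ii\,\eta_m) \wedge \Upsilon_Y.
\end{align*}
Choose a smooth retraction $\varpi$ of a neighbourhood of $Y \subset M$ onto $Y$, and a unitary isomorphism $L \cong \varpi^*(L|_Y)$ which is the identity over $Y$. For small $t$, we obtain a map
\begin{equation*}
\Pi_t = (\varpi; s_1, \dots, s_m): X_t(O) \to P \times O,
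\end{equation*}
which preserves $x$.

\begin{lemma}
\label{lem:compare}
Let $O \Subset \Delta_0$. For small $t$, the map $\Pi_t$ is a diffeomorphism. Under this identification, $\omega_t - \omega^{\md}$ is exact and $o(1)$, and a suitably normalized holomorphic volume form on $X_t$ satisfies $\Upsilon_t = \Upsilon^{\md} + o(1)$.
\end{lemma}
\begin{proof}
We work over a slightly larger set than $O$. There is $\delta > 0$ such that $s_1, \dots, s_m$ and $t/(s_1 \cdots s_m)$ are $O(|t|^\delta)$ on $X_t(O)$. Then so is $s_0$, and $X_t(O)$ lies near $Y$. Trivialize $L$ near a point of $Y$ and take holomorphic coordinates $(\zeta, s_0, \dots, s_m)$ on $M$. The equation $s_0 = -ts_\infty/(s_1 \cdots s_m)$ determines $s_0$ as a holomorphic function of $(\zeta, \log s_1, \dots, \log s_m)$. So the latter are holomorphic coordinates on $X_t(O)$, as they are on the model.\par
By the Cauchy estimates, any smooth function on the chart of $M$ differs on $X_t(O)$ from its value at $(\zeta, 0)$ by $O(|t|^\delta)$, together with all derivatives in these coordinates. In particular, $\Pi_t$ is the identity up to such errors, so it is an injective local diffeomorphism. It maps each compact level set of $x$ into a connected one, so it is surjective. In the same way, $\omega_t^{\mathrm{ans}}$ agrees with $\omega^{\md}$ up to such errors. The Poincar\'e residue on $X_t$ has the form
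\begin{equation*}
\frac{\psi\; d\log s_1 \wedge \dots \wedge d\log s_m \wedge d\zeta}{1 + t\,(\partial s_\infty/\partial s_0)/(s_1 \cdots s_m)},
\end{equation*}
where $\psi$ is holomorphic and $\psi(\zeta, 0)\,d\zeta = \Upsilon_Y$. Let $\Upsilon_t$ be $\epsilon^m$ times this form. Passing to unwrapped charts costs only powers of $T$, so all the errors above are $o(1)$.\par
By Theorem \ref{thm:LT}, $\omega_t - \omega^{\md} \to 0$ in $C^0$. Thus $\omega_t$ is uniformly equivalent to the Euclidean metric in the holomorphic coordinates $(\zeta, \epsilon\log s_i)$. A Ricci-flat K\"ahler metric on a ball which is uniformly equivalent to the Euclidean metric has uniform interior bounds on all derivatives (see e.g. \cite[Section 3]{HT}, and compare \cite[Remark 1.2]{LT}). By interpolation, $\omega_t - \omega^{\md} = o(1)$. The difference is exact because $L \cong \varpi^*(L|_Y)$.
\end{proof}

We next put $\omega_t$ into a normal form of Duistermaat-Heckman type \cite{DH}.

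\begin{proposition}
\label{prop:normal}
Let $O \Subset O' \Subset \Delta_0$, and identify $X_t(O')$ with $P \times O'$ by $\Pi_t$. For small $t$, there are an open embedding $\Phi_t = \id + o(1): P \times O \to X_t(O')$ isotopic to the inclusion, a map $g: Y \times O \to \R^m$ and an exact $2$-form $\sigma$ on $Y \times O$ such that
\begin{equation}
\label{eq:normal}
\Phi_t^*\omega_t = \omega_h - d(\mu_t \cdot \theta) + \sigma, \quad \text{where } \mu_t = \nabla u(x) + g.
\end{equation}
Moreover, $g$, $\epsilon^{-1}dg$, $\sigma$ and $\Phi_t^*\Upsilon_t - \Upsilon^{\md}$ are $o(1)$.
\end{proposition}
\begin{proof}
After enlarging $O$, we may assume that it has smooth boundary. Let $\alpha = \omega_t - \omega^{\md}$ and let $\overline{\alpha}$ be its average over $\T$. For $\phi \in [0, 2\pi]^m$, the action $S_\phi$ of $\phi$ is the time-one flow of $\epsilon\,\phi \cdot \partial_y$. Hence
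\begin{equation*}
S_\phi^*\alpha - \alpha = d\int_0^1 S_{\tau\phi}^*\big(\iota_{\epsilon\phi \cdot \partial_y}\alpha\big)\,d\tau.
\end{equation*}
Averaging over $\phi$ shows that $\alpha - \overline{\alpha}$ has a primitive which is $o(1)$. Lemma \ref{lem:Moser}(1) gives $\Phi_t = \id + o(1)$ with $\Phi_t^*\omega_t = \omega^{\md} + \overline{\alpha}$. The statement about $\Upsilon_t$ follows from Lemma \ref{lem:compare}.\par
Since $\overline{\alpha}$ is exact and invariant, it has an invariant primitive $\gamma$. Put $g_i^0 = -\gamma(\partial_{\phi_i})$. Then $\gamma + g^0 \cdot \theta$ is basic, and by Cartan's formula
\begin{equation*}
\epsilon^{-1}dg_i^0 = \iota_{\partial_{y_i}}\overline{\alpha} = o(1).
\end{equation*}
We treat the finitely many components of $Y \times O$ separately. Each has diameter $O(\epsilon^{-1})$ in the coordinates $(\zeta, \rho)$. So there is a constant vector $c$, depending on $t$, such that $g := g^0 - c$ is $o(1)$. Define $\sigma = \overline{\alpha} + d(g \cdot \theta)$, so that \eqref{eq:normal} holds. We have two expressions for this form:
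\begin{equation*}
\sigma = d(\gamma + g^0 \cdot \theta) + \Big(\sum d_ic_i\Big)\omega_h = \overline{\alpha} + \sum \epsilon^{-1}dg_i \wedge \eta_i - \Big(\sum d_ig_i\Big)\omega_h.
\end{equation*}
By the first, $\sigma$ is a closed form on $Y \times O$ with class $(\sum d_ic_i)[\omega_h]$. By the second, $\sigma = o(1)$. Restricting to a copy of $Y$, we conclude that $\sum d_ic_i \to 0$. So we can change $c_1$ by an amount tending to $0$ to achieve $\sum d_ic_i = 0$. Then $\sigma$ is exact, and all the estimates still hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
Choose $O \Subset O_1 \Subset O_2 \Subset \Delta_0$, and apply Proposition \ref{prop:normal} to a neighbourhood of $\overline{O}_2$. By \eqref{eq:normal}, $\Phi_t^*\omega_t$ is $\T$-invariant and its contraction with $\partial_{\phi_i}$ is $d\mu_{t,i}$. So $\mu_t$ is a moment map. Since $u$ is convex and $D^2u > 0$ on $\Delta_0$, the map $\nabla u$ is an open embedding of $\Delta_0$. We have $g \to 0$ and $\partial_xg = -\epsilon^{-1}\partial_\rho g \to 0$. Thus the maps $x \mapsto \mu_t(p, x)$ converge to $\nabla u$ in $C^1$, uniformly in $p \in P$.\par
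It follows that, for small $t$,
\begin{equation}
\label{eq:chart}
(p, x) \mapsto (p, \mu_t(p, x))
\end{equation}
is an equivariant open embedding of $P \times O_2$ whose image contains $P \times \nabla u(O_1)$. Take the preimage of this last set and transport it to $X_t$ by $\Phi_t$. The result contains $X_t(O)$, and on it $\mu_t$ is a trivial bundle with fibre $P$. The symplectic orthogonal of a fibre is tangent to the $\T$-orbits, so the fibres are coisotropic. The estimate follows from those for $g$ and from $\Phi_t = \id + o(1)$.
\end{proof}

\subsection{Necks at a prescribed level}
\label{sub:level}
\quad\par
Since $\sigma$ is exact, \eqref{eq:normal} gives the class of each reduced symplectic form without any error term. This resolves the difficulty mentioned in Remark \ref{rem:primitive}.

\begin{proposition}
\label{prop:level}
Let $t_j \to 0$ and $\kappa_j \to \kappa > 0$. Let $x^* \in \Delta_0$ and $\lambda = \kappa z(x^*)$. Then, for large $j$, the manifolds $(X_{t_j}, \kappa_j\omega_{t_j}, \Upsilon_{t_j})$ contain a sequence of necks $P \times B$ over $(Y, \lambda\omega_h, \Upsilon_Y)$. The inclusion of $P \times \{0\}$ is homotopic to $\Pi_{t_j}^{-1}(\,\cdot\,, x^*)$.
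\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:normal} to a small ball $O$ around $x^*$. Choose $\nu_j \in \R^m$ with $\nu_j \to \nabla u(x^*)$ and $\kappa_j(1 + \sum_i d_i\nu_{j,i}) = \lambda$. Put
\begin{equation*}
r = -\kappa_j\,\epsilon^{-1}(\mu_{t_j} - \nu_j).
\end{equation*}
By \eqref{eq:chart}, the set $\{|r| < 1\}$ is equivariantly identified with $P \times B$, where $B$ is the unit ball, and on it $x \to x^*$ uniformly. Therefore $dr = \kappa D^2u(x^*)\,d\rho + o(1)$ on this set. So the change of coordinates from $(\zeta, y, \rho)$ to $(\zeta, y, r)$ does not affect the meaning of $o(1)$. The second condition of Definition \ref{def:neck} holds with $Q = (\kappa D^2u(x^*))^{-1}$.\par
By \eqref{eq:normal} and $d\theta_i = -d_i\,\omega_h$,
\begin{equation*}
\kappa_j\Phi_{t_j}^*\omega_{t_j} = \lambda\,\omega_h + d(r \cdot \eta) + \kappa_j\sigma.
\end{equation*}
The forms $\kappa_j\sigma$ are exact on the fixed manifold $Y \times B$ and tend to $0$ in every $C^l$-norm. Lemma \ref{lem:Moser}(2) now gives the first condition. Finally, $\{r = 0\}$ is the graph of a map from $P$ to the ball $O$, which proves the last assertion.
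\end{proof}

\begin{remark}
\label{rem:open}
The proofs of Propositions \ref{prop:normal} and \ref{prop:level} use only the conclusion of Lemma \ref{lem:compare}. That conclusion remains true if each $X_{t_j}$ is replaced by a sufficiently close smooth member of $|-K_M|$, identified with $X_{t_j}$ by a local trivialization of the family. Indeed, the K\"ahler class is unchanged, and the Ricci-flat form and the Poincar\'e residue depend continuously on the hypersurface in the $C^\infty$-topology. The required closeness depends on $t_j$ but not on $\kappa_j$.
\end{remark}

\section{Special A-branes on Calabi-Yau hypersurfaces}
\label{sec:quintic}
This section combines the previous three. We state the results in Subsection \ref{sub:statements} and prove them in Subsection \ref{sub:proofs}.

\subsection{The quintic and its higher dimensional analogues}
\label{sub:statements}

\begin{theorem}[$=$ Theorem \ref{thm:A}]
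\label{thm:quintic}
Let $\kappa > \frac{1}{2}$ and $\ell \in \mathbb{N}$. There is a non-empty open set of smooth quintic threefolds $X$ which, for the Ricci-flat K\"ahler form in $2\pi\kappa H$, carry at least $\ell$ special A-branes with supports diffeomorphic to $\#_{21}(S^2 \times S^3)$. Their charges are pairwise distinct up to sign, and span a subgroup of rank $21$ in $H_3(X; \Z)$.
\end{theorem}

\begin{corollary}
\label{cor:span}
Let $X$ be any smooth quintic threefold, with any K\"ahler form in $2\pi\kappa H$, where $\kappa > \frac{1}{2}$. Then $H_3(X; \Q)$ is spanned by charges of A-branes with simply connected $5$-dimensional supports.
\end{corollary}

Since their supports are simply connected, these branes can be graded in the sense of \cite{KL}.

\begin{theorem}
\label{thm:hyper}
For each $n \geq 3$ there is a constant $\kappa_n$ with the following property. For every $\kappa > \kappa_n$, there is a non-empty open set of smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$ which, for the Ricci-flat K\"ahler form in $2\pi\kappa H$, carry a special A-brane with support diffeomorphic to $\#_{21}(S^2 \times S^3) \times (S^1)^{n-3}$.
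\end{theorem}

\subsection{Lifting special forms from a quartic surface}
\label{sub:proofs}
\quad\par
In the setting of Section \ref{sec:torus}, take
\begin{equation*}
M = \PP^{n+1}, \qquad m = n - 2, \qquad (d_0, d_1, \dots, d_m) = (4, 1, \dots, 1).
\end{equation*}
Then $Y$ is a quartic surface. Transversality is an open condition, so we can choose the sections such that $(Y, h)$ is generic.\par
For $n = 3$, $P$ is a circle bundle over $Y$ with primitive Euler class $h$. It is therefore simply connected and spin, with $H_2(P; \Z) \cong \Z^{21}$. By Smale's classification \cite{Sma}, $P \cong \#_{21}(S^2 \times S^3)$. For general $n$, $P$ is the product of this manifold with $(S^1)^{n-3}$. In all cases $q^*h = 0$.\par
Fix $x^* \in \Delta_0$. For $v \in H^2(Y; \Q)$, let $\Gamma_t(v) \in H_n(X_t; \Q)$ be the image of $q^*v \cap [P]$ under $\Pi_t^{-1}(\,\cdot\,, x^*)$.

\begin{lemma}
\label{lem:charge}
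For small $t$, the kernel of $\Gamma_t$ is $\Q h$.
\end{lemma}
\begin{proof}
The embeddings $\Pi_t^{-1}(\,\cdot\,, x^*)$ vary continuously in a smooth proper family over a punctured disc. So the kernel does not depend on $t$, and it contains $h$. By Lemma \ref{lem:compare},
\begin{equation*}
\int_{\Gamma_t(v)} \Upsilon_t = \pm(2\pi\ii\,\epsilon)^m\big(v \cdot [\Upsilon_Y] + o(1)\big).
\end{equation*}
If $v \notin \Q h$, then $v \cdot [\Upsilon_Y] \neq 0$ by genericity, so $v$ is not in the kernel.
\end{proof}

\begin{proposition}
\label{prop:exist}
Let $v \in H^2(Y; \Z)$ be positive and let $\lambda(v) = \kappa z(x^*)$. For every small $t \neq 0$, the following holds for all pairs $(X, \kappa')$ in a neighbourhood of $(X_t, \kappa)$. For the Ricci-flat K\"ahler form in $2\pi\kappa'H$, the hypersurface $X$ carries a special A-brane with support diffeomorphic to $P$, whose rational charge is the parallel transport of $\pm\Gamma_t(v)$.
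\end{proposition}
\begin{proof}
Suppose not. Then there is a sequence $t_j \to 0$ such that the statement fails for pairs arbitrarily close to $(X_{t_j}, \kappa)$. By Proposition \ref{prop:level} and Remark \ref{rem:open}, we can choose such pairs $(X_j, \kappa_j)$ so that they contain a sequence of necks over $(Y, \lambda(v)\omega_h, \Upsilon_Y)$. Proposition \ref{prop:K3} gives a special form $F_Y$ in $2\pi v^\perp$. Since $q^*h = 0$, we have $q^*[F_Y] = 2\pi c_1(E)$, where $E$ is the line bundle with $c_1(E) = q^*v$. By Theorem \ref{thm:neck} and Lemma \ref{lem:lift}, $X_j$ carries a special A-brane with line bundle $E$ for large $j$. Its embedding is homotopic to $\Pi_{t_j}^{-1}(\,\cdot\,, x^*)$, so it has the stated charge. This is a contradiction.
\end{proof}

\begin{remark}
The examples on tori in \cite{FIM} impose an equation on the K\"ahler moduli. Ours persist when $\kappa$ varies, because the brane moves to another level of the moment map.
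\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:quintic}]
By \eqref{eq:m=1}, there is $x^* \in \Delta_0$ with $\kappa z(x^*) = \frac{1}{2}$. By Example \ref{ex:lattice}, we can choose a finite set of at least $\ell$ classes of level $\frac{1}{2}$ which span $H^2(Y; \Q)/\Q h$ and are pairwise distinct modulo $\Q h$ and sign. Fix $t$ so small that Proposition \ref{prop:exist} applies to all of them, and intersect the resulting neighbourhoods. The assertions on the charges follow from Lemma \ref{lem:charge}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
The space of smooth quintics is connected. By Moser's theorem, any path in it gives a symplectomorphism between its two ends, equipped with arbitrary K\"ahler forms in $2\pi\kappa H$, and this map induces parallel transport on homology. Symplectomorphisms carry A-branes to A-branes. So the span in question is invariant under monodromy, and it is non-zero by Theorem \ref{thm:quintic}. The monodromy representation on $H_3(X; \Q)$ is irreducible \cite[Theorem 3.27]{Voi}.
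\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Since $D^2u > 0$, the function $z$ has no critical point on $\Delta_0$. So $z(\Delta_0)$ contains an interval $(z_1, z_2)$ with $0 < z_1 < z_2$. For all large $\kappa$, the interval $(\kappa z_1, \kappa z_2)$ contains $\sqrt{l/2}$ for some integer $l \geq 1$. Apply Proposition \ref{prop:exist} to the class $e_2 + lf_2$ of Example \ref{ex:lattice}.
\end{proof}

\section{Special A-branes of higher transverse rank}
\label{sec:rank}
In this last section, we apply Theorem \ref{thm:neck} without collapsing, near an orbifold limit. The case $(n, k) = (3, 1)$ gives a second answer to the question in the introduction, on a Borcea-Voisin threefold.

\begin{theorem}
\label{thm:rank}
Let $k \geq 1$ and $n \geq 3k$. There is a simply connected projective Calabi-Yau manifold with holonomy $SU(n)$ which carries a special A-brane with support diffeomorphic to $S^k \times (S^1)^{n-2k}$, where $S^k$ is the product of $k$ copies of a K3 surface $S$.
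\end{theorem}

Let $(S, h)$ be a generic double plane branched along a smooth sextic. Its covering involution preserves $\omega_h$, reverses $\Upsilon_S$ and fixes a smooth curve. By Proposition \ref{prop:K3} and Example \ref{ex:lattice}, $(S, \omega_h, \Upsilon_S)$ has a special form $F_S$ in the class $2\pi(e_2 + f_2)$. Give $Y = S^k$ the product structure, and let $F_Y$ be the sum of the $k$ pullbacks of $F_S$. Then $\Upsilon_Y \wedge F_Y^k$ is $k!$ times the product of the pullbacks of $\Upsilon_S \wedge F_S$. So $F_Y$ is a special form, and $[F_Y]/2\pi$ is integral.\par
Let $m = n - 2k \geq k$ and $A = \C/2\pi\Z[\ii]$. Equip $Y \times A^m$ with
\begin{equation*}
\omega_0 = \omega_Y + \tfrac{\ii}{4\pi}\textstyle\sum_l dw_l \wedge d\overline{w}_l, \qquad \Upsilon = dw_1 \wedge \dots \wedge dw_m \wedge \Upsilon_Y.
\end{equation*}
Consider the following commuting isometric involutions:
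\begin{itemize}
\item for $i \leq k$, $\tau_i$ acts by the covering involution on the $i$th copy of $S$ and by $w_i \mapsto -w_i$;
\item for $l \leq m$, $\iota_l$ acts by $w_l \mapsto \pi - w_l$.
\end{itemize}
The group $\mathsf{G}$ generated by the $\tau_i$ and the products $\iota_l\iota_{l'}$ preserves $\Upsilon$. Put $X_0 = (Y \times A^m)/\mathsf{G}$.

\begin{lemma}
\label{lem:resolution}
The orbifold $X_0$ has a projective crepant resolution $X$. The manifold $X$ is simply connected, and its Ricci-flat K\"ahler metrics have holonomy $SU(n)$.
\end{lemma}
\begin{proof}
We use the construction of Cynk-Hulek \cite[Section 2]{CH}. Consider two projective manifolds with holomorphic volume forms, each with an involution which reverses the volume form and whose fixed locus is a smooth divisor. Blow up the product of the two divisors, and divide by the diagonal involution. The result is a projective crepant resolution of the quotient of the product, and either involution induces an involution of the same kind on it.\par
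For $i \leq k$, this gives a resolution $X_i$ of $(S \times A)/\tau_i$. On $S \times A$, the element $\tau_i\iota_i$ acts freely, so the fixed divisor of $\iota_i$ is disjoint from the fixed locus of $\tau_i$. Hence $\iota_i$ induces an involution of the required kind on $X_i$. For $l > k$, put $X_l = A$ with the involution $\iota_l$. Applying the construction successively to $X_1, \dots, X_m$ gives $X$.\par
Write $X_0 = (Y \times \C^m)/\widetilde{\mathsf{G}}$. Consider the lifts of the generators of $\mathsf{G}$ which leave the uninvolved coordinates $w_l$ unchanged. Each of them has a fixed point. Their products include all the lattice translations, so they generate $\widetilde{\mathsf{G}}$. By Armstrong's theorem \cite{Arm}, $X_0$ is simply connected. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}, so $X$ is simply connected.\par
Holomorphic forms on $X$ pull back to $\mathsf{G}$-invariant holomorphic forms on $Y \times A^m$. The group acts diagonally on the monomials in the $dw_l$ and the $k$ copies of $\Upsilon_S$. An invariant monomial contains all of the $dw_l$ or none of them, and it contains the $i$th copy of $\Upsilon_S$ if and only if it contains $dw_i$. Thus $h^{p,0}(X) = 0$ for $0 < p < n$. By the decomposition theorem \cite{Bea}, the holonomy is $SU(n)$.
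\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $\varphi: X \to X_0$ be the resolution in Lemma \ref{lem:resolution}. It is an isomorphism over the smooth locus. Since $X_0$ is $\Q$-factorial, there is an exceptional divisor $D$ such that $-D$ is $\varphi$-ample. For large $j$, let $\omega_j$ be the Ricci-flat K\"ahler form in $\varphi^*[\omega_0] - j^{-1}[D]$. When the K\"ahler classes on a crepant resolution tend in this way to the pullback of an ample class, the Ricci-flat forms converge to the Ricci-flat orbifold form, smoothly on compact sets away from the exceptional locus \cite{RZ, Tos}. So $\omega_j \to \omega_0$ in this sense.\par
Every non-trivial element of $\mathsf{G}$ acts on some $w_l$ as $-w_l$, $\pi - w_l$ or $\pi + w_l$. Hence the set on which $0 < \RE w_l < \pi/2$ for all $l$ is disjoint from its translates, and it embeds into $X$ away from the exceptional locus. Write $w_l = \frac{\pi}{4} + 2\pi r_l + \ii\,y_l$ and $P = Y \times \T$. For a small ball $B$, we obtain a relatively compact subset $P \times B$ of this set, on which $\omega_0 = \omega_Y + d(r \cdot dy)$. The forms $\omega_j - \omega_0$ are exact on $P \times B$, because it does not meet $D$. By Lemma \ref{lem:Moser}(2), $(\omega_j, \Upsilon)$ is a sequence of necks with $\epsilon_j = 1$. Theorem \ref{thm:neck} and Lemma \ref{lem:lift} give the required brane on $(X, \omega_j, \Upsilon)$ for all large $j$.
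\end{proof}

\begin{remark}
\label{rem:filling}
A compact manifold with holonomy $SU(n)$, $n \geq 3$, has no space-filling A-brane. Indeed, $(\omega^{-1}F)^2 = -1$ gives $(F + s\omega)^n = (1 + s^2)^{n/2}\omega^n$ for all $s \in \R$. So $[F]$ would be primitive with $\int_X F^2 \wedge \omega^{n-2} > 0$. Since $h^{2,0}(X) = 0$, this contradicts the Hodge-Riemann relations. In particular, for $n = 3$ and $n = 4$, Theorem \ref{thm:B} realizes every possible dimension of a non-Lagrangian A-brane.
\end{remark}

\appendix
\section{Linear algebra of the Kapustin-Li equation}
\label{app}
Let $V$ be the real vector space underlying a Hermitian vector space of complex dimension $2k$, with K\"ahler form $\omega$. Let $\Upsilon$ be a non-zero $(2k, 0)$-form, and let $F$ be a real $2$-form with $(\omega^{-1}F)^2 = -1$.

\begin{proposition}
\label{prop:linear}
We have $\Upsilon \wedge F^k \neq 0$. For $v \in V$, define $W(v) \in V \otimes \C$ by
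\begin{equation*}
\iota_v\Upsilon \wedge F^k = \iota_{W(v)}(\Upsilon \wedge F^k).
\end{equation*}
Then $\IM \omega(v, W(v)) < 0$ for all $v \neq 0$.
\end{proposition}
\begin{proof}
Let $\mathcal{E}_\pm \subset V \otimes \C$ be the kernel of $\Omega_\pm = F \pm \ii\,\omega$. These are the two eigenspaces of $\omega^{-1}F$. So they are conjugate, have dimension $2k$, and contain no non-zero real vector. Since $2\ii\,\omega = \Omega_+ - \Omega_-$, we have
\begin{equation}
\label{eq:null}
\omega(e, \overline{e}) = 0 \quad \text{for all } e \in \mathcal{E}_\pm.
\end{equation}
On the other hand, $\ii\,\omega(Z, \overline{Z}) > 0$ for all non-zero $Z \in V^{0,1}$. Hence $V \otimes \C = \mathcal{E}_\pm \oplus V^{0,1}$. The forms $\Upsilon$ and $\Omega_\pm^k$ are decomposable, with kernels $V^{0,1}$ and $\mathcal{E}_\pm$. As $\Upsilon \wedge \omega = 0$, we get $\Upsilon \wedge F^k = \Upsilon \wedge \Omega_\pm^k \neq 0$.\par
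Let $v \neq 0$. There are unique $Z_\pm \in V^{0,1}$ with $v_\pm := v + Z_\pm \in \mathcal{E}_\pm$, and they are non-zero. For reasons of type, $\iota_v\Upsilon \wedge \omega^2 = 0$. Therefore
\begin{equation*}
\iota_v\Upsilon \wedge F^k = \tfrac{1}{2}\sum_\pm \iota_v\Upsilon \wedge \Omega_\pm^k = \tfrac{1}{2}\sum_\pm \iota_{v_\pm}\big(\Upsilon \wedge \Omega_\pm^k\big),
\end{equation*}
which means that $W(v) = v + \frac{1}{2}(Z_+ + Z_-)$. Expanding \eqref{eq:null} for $e = v_\pm$ gives
\begin{equation*}
2\IM \omega(v, Z_\pm) = -\ii\,\omega(Z_\pm, \overline{Z}_\pm) < 0.
\end{equation*}
Adding these two inequalities proves the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).
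\bibitem{CH} S. Cynk and K. Hulek, \emph{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007).
\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. \textbf{69} (1982).
\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{Fibrations by Lagrangian tori for maximal Calabi-Yau degenerations and beyond}, arXiv preprint (2023).
\bibitem{FIM} A. Font, L. E. Ib\'a\~nez and F. Marchesano, \emph{Coisotropic D8-branes and model-building}, J. High Energy Phys. (2006), no. 9, 080; arXiv:hep-th/0607219.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{Gua} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. (2) \textbf{174} (2011).
\bibitem{GW} S. Gukov and E. Witten, \emph{Branes and quantization}, Adv. Theor. Math. Phys. \textbf{13} (2009).
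\bibitem{HT} H.-J. Hein and V. Tosatti, \emph{Higher-order estimates for collapsing Calabi-Yau metrics}, Camb. J. Math. \textbf{8} (2020).
\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{JY} A. Jacob and S.-T. Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. \textbf{369} (2017).
\bibitem{KL} A. Kapustin and Yi Li, \emph{Stability conditions for topological D-branes: a worldsheet approach}, arXiv:hep-th/0311101.
\bibitem{KO} A. Kapustin and D. Orlov, \emph{Remarks on A-branes, mirror symmetry, and the Fukaya category}, J. Geom. Phys. \textbf{48} (2003).
\bibitem{KZ} C. Kirchhoff-Lukat and M. Zambon, \emph{Coisotropic branes in symplectic manifolds}, arXiv:2507.08620.
\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993).
\bibitem{LXY} N. C. Leung, Y. Xie and Y. Yau, \emph{Quantization commutes with reduction for coisotropic A-branes}, arXiv preprint (June 2025).
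\bibitem{LYY} N. C. Leung, Y. Yau and Z. Ye, \emph{Deformation quantization of coisotropic A-branes}, arXiv:2611.20760.
\bibitem{Li1} Yang Li, \emph{Strominger-Yau-Zaslow conjecture for Calabi-Yau hypersurfaces in the Fermat family}, Acta Math. \textbf{229} (2022).
\bibitem{Li2} Yang Li, \emph{Intermediate complex structure limit for Calabi-Yau metrics}, Invent. Math. \textbf{240} (2025).
\bibitem{LT} Yang Li and V. Tosatti, \emph{Generic regularity of intermediate complex structure limits}, arXiv:2511.04651.
\bibitem{McL} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998).
\bibitem{RZ} W.-D. Ruan and Y. Zhang, \emph{Convergence of Calabi-Yau manifolds}, Adv. Math. \textbf{228} (2011).
\bibitem{Sau} N. Saulina, \emph{Coisotropic branes in toric Calabi-Yau 3-folds}, arXiv:1410.2340.
\bibitem{Sma} S. Smale, \emph{On the structure of 5-manifolds}, Ann. of Math. (2) \textbf{75} (1962).
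\bibitem{SZ} S. Sun and R. Zhang, \emph{Complex structure degenerations and collapsing of Calabi-Yau metrics}, arXiv:1906.03368.
\bibitem{Tos} V. Tosatti, \emph{Limits of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. \textbf{11} (2009).
\bibitem{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).
\end{thebibliography}

\end{document}
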